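\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title{Frustration-free Hamiltonians and the vanishing of the Hall conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hall conductance is shown to vanish for gapped frustration-free
Hamiltonians of finite range on $\Z^2$ which satisfy the standard hypotheses
for the stability of the gap. The particles may interact, the local terms need
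not commute, the edges may be gapless, and no periodicity is assumed.
\end{abstract}

\section{Introduction}\label{intro}

Thouless, Kohmoto, Nightingale and den Nijs \cite{tknn} explained the
quantization of the Hall conductance of free electrons by identifying it with a
Chern number. Through the work of Hastings and Michalakis \cite{hm} and its
sequels \cite{bbdf,ks}, this number has become an index of arbitrary gapped
lattice systems with a conserved charge. Most exactly solvable gapped systems
are \emph{frustration-free}: the ground state minimizes every term of the
Hamiltonian separately. It has long been expected that such a system cannot
display a Hall effect if its interactions have finite range and its sites have
finitely many states. A well-known form of the problem asks whether a projected
entangled pair state can be chiral and still have a gapped parent Hamiltonian
\cite{cpsv,dr,wtsc}. We prove the expected vanishing of the Hall conductance
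for the class of models on which the stability theory of frustration-free
phases is built.

Let $|x|$ be the maximum norm on $\Z^2$ and $B(x,r)$ the corresponding closed
balls. Each site carries a finite-dimensional Hilbert space, or else finitely
many fermionic modes. We write $\cA_Y$ for the algebra of observables in a
finite set $Y$ (the even ones, in the case of fermions) and $\cA$ for the norm
closure of their union. Fix self-adjoint charges $q_x\in\cA_{\{x\}}$ of
uniformly bounded norm.

\begin{thm}\label{main}
Let $R\geq1$ and let $h_x\in\cA_{B(x,R)}$, $x\in\Z^2$, satisfy
$0\leq h_x\leq1$. Set $H_{x,r}:=\sum_{y\in B(x,r)}h_y$. Let $\omega$ be a state
on $\cA$ with $\omega(h_x)=0$ for all $x$. Suppose that
\begin{enumerate}
\item each $h_x$ commutes with the total charge of $B(x,R)$;
\item in the GNS representation of $\omega$, with cyclic vector $\psi$, the
operator $H=\sum_xh_x$ satisfies $H\geq\gamma(1-\pr{\psi})$ for some $\gamma>0$;
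\item there are a number $p$ and a function $\varepsilon$, decreasing faster
than any power, such that
\begin{equation}\label{lto}
\rho(A^*A)^{1/2}\leq\omega(A^*A)^{1/2}
+\|A\|\left((2r)^p\rho(H_{x,2r})^{1/2}+\varepsilon(r)\right)
\end{equation}
for all $x$, all $r\geq1$, all $A\in\cA_{B(x,r)}$ and all states $\rho$.
\end{enumerate}
Then the Hall conductance $\sigma$ of $\omega$ is zero.
\end{thm}

The definition of $\sigma$ is recalled in Subsection \ref{hall}. Condition
(\ref{lto}) says that a state of small energy in a ball resembles $\omega$ in
the middle of that ball. It follows from the two hypotheses of the stability
theorems of Michalakis and Zwolak \cite{mz} and of Nachtergaele, Sims and Young
\cite{nsy}, namely local topological order and a lower bound on the gaps of the
$H_{x,r}$ by some negative power of $r$. Thus anyons are allowed, and so are
gapless edge modes. For gapped quadratic models the condition is automatic.
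Both facts are checked in Subsection \ref{exam}. In particular, no integer or
fractional quantum Hall state, and no spin liquid with a non-zero spin Hall
conductance, has a parent Hamiltonian of this kind.

Two special cases of the problem have been settled before. Kapustin and
Fidkowski \cite{kf} treated commuting projectors, by showing that the ground
states form an algebraic bundle over the complexified torus of fluxes. Another
proof for commuting terms is due to Zhang, Levin and Bachmann \cite{zlb}. For
periodic free fermions the obstruction is again algebraic \cite{cmst,dr}.
Recently Bachmann, Du and Fraas \cite{bdf} used an edge argument to show that a
filled flat band, and hence a frustration-free model of free fermions, has zero
Hall conductance. For interacting models, Lemm and Mozgunov \cite{lm} gave
evidence by showing that the gap of a frustration-free system with boundary
cannot close at the rate predicted for a conformal edge. This leaves room for
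edges whose gap closes like a higher power of the size. We know of no earlier
proof which covers interacting models with non-commuting terms and gapless
edges. Any such proof must use the finiteness assumptions in an exact way.
Indeed, flattening the bands of a Chern insulator gives a gapped
frustration-free model with exponential tails (see \cite{bdf}), and there are
commuting models with unbounded charges and non-zero Hall conductance \cite{dw}.

The plan of our proof resembles that of Moroianu's proof \cite{mor} of the cobordism
invariance of the index. He inserts two independent weights in the trace of a
commutator, and examines twice one singularity of the resulting function of two
variables. A calculation at the boundary shows that the residue is the index,
while a separate argument shows that there is no pole. Here the weights are the
exponentials of two charge observables. The first is cut off sharply at the
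boundary of a large square, and the second varies slowly. Their action on
$\psi$ defines a function $D(a,t)$. By means of a commutator we show that the
average of $\partial_aD$ over $t$ diverges logarithmically, with a coefficient
bounded below by a multiple of $\sigma^2$. But the finite range of the $h_x$
confines the charge of the square to an interval proportional to the perimeter,
so there is no such divergence. Thus an inequality takes the place of the
residue formula of \cite{mor}; the cusp calculus itself is not needed.
Exponential weights are of course familiar from the Combes--Thomas method, and
a lower bound for charge fluctuations in terms of the Chern number was found by
Onishi and Fu \cite{of}.

Section \ref{rev} collects the known locality estimates that we use. In Section
\ref{imag} we study the effect of the weights, and Theorem \ref{main} is proved
in Section \ref{pro}. The last section describes what remains open.

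\section{Review of gapped lattice systems}\label{rev}

Constants $C$ depend only on $R,\gamma,p,\varepsilon$ and $\sup\|q_x\|$. The
symbol $O(r^{-\infty})$ denotes a quantity bounded by a non-increasing function
of $r$ which decays faster than any power and depends only on the same data.
For a real function $f$ on $\Z^2$ we set
\[q(f):=\sum_xf(x)q_x.\]
When $f$ has infinite support, this expression will occur only inside
commutators.

The Hamiltonian $H$ is the operator of the closed form
$\sum_x\|h_x^{1/2}\phi\|^2$. The vectors $A\psi$ with $A$ local form a core for
it, and it implements the dynamics of the interaction $(h_x)$. By applying
(\ref{lto}) to the square roots of $A$ and $1-A$, for $0\leq A\leq1$, we obtain
\begin{equation}\label{lto2}
|\rho(A)-\omega(A)|\leq C\|A\|\left(r^p\rho(H_{x,2r})^{1/2}+\varepsilon(r)\right),
\qquad A\in\cA_{B(x,r)}.
\end{equation}

\subsection{Almost local observables}
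Let $\E_{x,r}$ be the trace-preserving conditional expectation onto
$\cA_{B(x,r)}$. We write $A=O_x(c)$ if
\[\|A\|\leq Cc,\qquad \|A-\E_{x,r}A\|\leq c\,O(r^{-\infty}).\]
If $A=O_x(1)$ and $A'=O_y(1)$, then $\|[A,A']\|=O(|x-y|^{-\infty})$.

Following \cite{hw,bmns}, fix a bounded, odd, real function $W$ on $\R$,
decaying faster than any power, such that
$\int W(\theta)e^{i\theta E}d\theta=(iE)^{-1}$ for $|E|\geq\gamma/8$. Define
\[\cI(A):=\int_\R W(\theta)e^{i\theta H}Ae^{-i\theta H}d\theta.\]
The same formula makes sense for the dynamics of any interaction of range $R$
with terms of norm at most $C$. We need two standard consequences of the
Lieb--Robinson bounds; see \cite{bmns,nsy1}, and \cite{nsyf} for fermions.

\begin{itemize}
\item[(Q1)] For every such interaction and every $A\in\cA_{B(x,R)}$ we have
$\cI(A)=O_x(\|A\|)$. If two interactions have the same terms at the points of
$B(x,d)$, the corresponding operators $\cI(A)$ differ by
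$\|A\|O(d^{-\infty})$.
\item[(Q2)] Let $m_x(s)=O_x(1)$ be self-adjoint and norm-continuous in
$s\in[0,1]$, and let $\alpha_s$ be the Heisenberg evolution generated by
$\sum_xm_x(s)$. For $r\geq1$ and $A\in\cA_{B(x,r)}$,
\[\|\alpha_s(A)-\E_{x,r+d}\,\alpha_s(A)\|\leq r^2\|A\|O(d^{-\infty}).\]
In particular, $A=O_x(c)$ implies $\alpha_s(A)=O_x(c)$.
\end{itemize}

\subsection{Examples}\label{exam}
Let $P$ be the projection onto $\ker H_{x,2r}$. Local topological order with
rapid decay, and the polynomial bound on local gaps, are the conditions
\[\|P(A-\omega(A))P\|\leq\|A\|O(r^{-\infty})\quad(A\in\cA_{B(x,r)}),
\qquad H_{x,2r}\geq(2r)^{-2p}(1-P).\]
They imply (\ref{lto}), because
\begin{equation}\label{split}
\rho(A^*A)^{1/2}\leq\|PA^*AP\|^{1/2}+\|A\|\rho(1-P)^{1/2}.
\end{equation}

Next let $c(v)$ denote fermionic annihilation operators, with a fixed number of
modes per site. Suppose that $h_x$ is a sum of boundedly many terms
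$c(v)^*c(v)$ and $c(v')c(v')^*$ with $v,v'$ supported in $B(x,R)$. Put
$T_+=\sum\pr{v}$ and $T_-=\sum\pr{v'}$. The model is frustration-free and
gapped when $T_+T_-=0$ and $T:=T_++T_-\geq\gamma$, and its Fermi projection is
then $\Pi=T_-T^{-1}$. The kernel of $T^{-1}$ decays exponentially. So if $e$ is
a basis vector at $y$, then $(1-\Pi)e$ is a combination of the $v$, and $\Pi e$
of the $v'$, with exponentially decaying coefficients. Hence for some $\mu>0$,
\[\rho\big(c((1-\Pi)e)^*c((1-\Pi)e)\big)+\rho\big(c(\Pi e)c(\Pi e)^*\big)
\leq C\sum_ze^{-\mu|y-z|}\rho(h_z).\]
Add a second copy of the system, in the state with Fermi projection $1-\Pi$.
The unitary
\[\left[\begin{array}{cc}\Pi&1-\Pi\\1-\Pi&\Pi\end{array}\right]
=\exp\left(\frac{i\pi}{2}(1-\Pi)\otimes
\left[\begin{array}{cc}1&-1\\-1&1\end{array}\right]\right)\]
transforms $\Pi\oplus(1-\Pi)$ into $1\oplus0$, which defines a product state.
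It transforms the extension of $\rho$ into a state in which the expected number
of wrongly occupied modes in $B(x,3r/2)$ is at most
$C\rho(H_{x,2r})+O(r^{-\infty})$. By (Q2), it takes $A\in\cA_{B(x,r)}$ to an
observable in $B(x,3r/2)$, up to $\|A\|O(r^{-\infty})$. We now get (\ref{lto})
from (\ref{split}), taking for $P$ the projection onto the product
configuration in this ball.

\subsection{The Hall conductance}\label{hall}
For a bounded real function $f$ set
\[k_x(f):=\cI\big(i[h_x,q(f)]\big).\]
This operator is self-adjoint and invariant under global charge rotations. By
charge conservation it vanishes if $f$ is constant on $B(x,R)$, and it is
$O_x(\eta)$ if $f$ is $\eta$-Lipschitz. For $f$ of finite support, the gap and
the choice of $W$ give
\begin{equation}\label{ward}
\sum_xk_x(f)\psi=\big(q(f)-\omega(q(f))\big)\psi.
\end{equation}
By truncation and dominated convergence it follows that
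\begin{equation}\label{ward2}
\sum_x\omega([k_x(f),A])=\omega([q(f),A])
\end{equation}
for all bounded $f$ and all $A=O_y(1)$.

Let $f_0$ be a function of $x_1$ and $g_0$ a function of $x_2$, each equal to
$0$ for large negative and to $1$ for large positive values of the argument. Up
to a conventional normalization, the Kubo formula for the Hall conductance
reads \cite{bbdf,ks}
\begin{equation}\label{sigma}
\sigma=i\sum_{x,y}\omega([k_x(f_0),k_y(g_0)]).
\end{equation}
Here $x$ runs over a vertical strip and $y$ over a horizontal one, so the sum
converges absolutely. By (\ref{ward2}),
\begin{equation}\label{sigma2}
\sigma=i\sum_x\omega([k_x(f_0),q(g_0)])=i\sum_y\omega([q(f_0),k_y(g_0)]).
\end{equation}
The value does not depend on $f_0$ and $g_0$. Indeed, if we change $g_0$ by a
bounded function $\delta$ supported in a horizontal strip, it changes by
\[i\sum_z\delta(z)\sum_x\omega([k_x(f_0),q_z])
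=i\sum_z\delta(z)\,\omega([q(f_0),q_z])=0,\]
and similarly for $f_0$. Everything in this subsection applies to any
charge-conserving interaction as in (Q1) with a simple ground state and a gap
at least $\gamma/8$.

\section{Imaginary gauge transformations}\label{imag}

Let $u$ be a real function of finite support. Define
\[\psi_u:=\frac{e^{q(u)}\psi}{\|e^{q(u)}\psi\|},\qquad
b^u_x:=e^{q(u)}h_x^{1/2}e^{-q(u)},\qquad h^u_x:=(b^u_x)^*b^u_x,\]
and let $\omega_u$ be the state defined by $\psi_u$. The operator $h^u_x$
belongs to $\cA_{B(x,R)}$, conserves charge, and depends only on the
restriction of $u$ to $B(x,R)$ modulo constants. Clearly $h^u_x\psi_u=0$. The
Hamiltonian $H^u:=\sum_xh^u_x$ differs from $H$ by a local observable.

The first lemma holds for all $u$, however large. It is the place where the
strictly finite range is decisive.

\begin{lem}\label{bounded}
If $Y$ is a rectangle with sides of at most $\ell$ sites, then
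\[|\omega_u(q(1_Y))-\omega(q(1_Y))|\leq C\ell.\]
\end{lem}

\begin{proof}
Let $\pi$ be the spectral projection of $q(1_Y)$ for an eigenvalue $j$, and
suppose that $\pi\psi\neq0$. If $B(y,R)\subset Y$ then $h_y$ commutes with
$\pi$, so $h_y\pi\psi=0$. Apply (\ref{lto2}) to the state $\rho$ defined by
$\pi\psi$. For $x\in Y$ at distance $d$ from the complement of $Y$ we get
$\rho(q_x)-\omega(q_x)=O(d^{-\infty})$. For each $d$ there are at most $4\ell$
such points, hence $|j-\omega(q(1_Y))|\leq C\ell$. Since $e^{q(u)}$ commutes
with $q(1_Y)$, the same eigenvalues occur in $\psi_u$ as in $\psi$.
\end{proof}

We next show that the hypotheses of Theorem \ref{main} essentially persist when
$u$ has a small gradient, uniformly in the size of its support. The argument is
an adaptation of the stability proofs of \cite{bhm,mz,nsy}. It is shorter than
these because $H^u$ is still frustration-free.

\begin{lem}\label{annih}
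If $V=O_x(1)$ and $V\psi=0$, then $V^*V\leq\sum_y\kappa(x-y)h_y$, where
$0\leq\kappa(z)=O(|z|^{-\infty})$.
\end{lem}

\begin{proof}
Set $r_j=3^jR$ and $H_j=H_{x,2r_j}\in\cA_{B(x,r_{j+1})}$. Choose a
non-increasing sequence $\tau_j=O(r_j^{-\infty})$ with
$\|V-\E_{x,r_j}V\|\leq\tau_j$. Starting from $V_0=\E_{x,r_0}V$, we construct
$V_j\in\cA_{B(x,r_j)}$ and operators $Y_j$ annihilating $\psi$ such that
\begin{equation}\label{tel}
V=\sum_{i<j}Y_i+V_j+(V-\E_{x,r_j}V).
\end{equation}
This identity implies $\|V_j\psi\|\leq\tau_j$. Since (\ref{lto}) holds for all
states,
\[V_j^*V_j\leq2\delta_j^2+2c_j^2H_j,\qquad
\delta_j:=\tau_j+\varepsilon(r_j)\|V_j\|,\quad c_j:=(2r_j)^p\|V_j\|.\]
Let $P_j$ be the spectral projection of $c_j^2H_j$ for $[0,\delta_j^2]$, and put
\[Y_j:=V_j(1-P_j),\qquad V_{j+1}:=V_jP_j+(\E_{x,r_{j+1}}-\E_{x,r_j})V.\]
Then $Y_j^*Y_j\leq4c_j^2H_j$, so $Y_j\psi=0$, and (\ref{tel}) holds for $j+1$.
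Moreover $\|V_jP_j\|\leq2\delta_j$, whence
\[\|V_{j+1}\|\leq4\tau_j+2\varepsilon(r_j)\|V_j\|.\]
This recursion shows first that $\|V_j\|$ is bounded, and then that $\|V_j\|$
and $c_j$ are $O(r_j^{-\infty})$. Therefore $V=\sum_jY_j$, and by the
Cauchy--Schwarz inequality
\[V^*V\leq\sum_j2^{j+1}Y_j^*Y_j\leq\sum_j2^{j+3}c_j^2H_j.\]
We take $\kappa(z)=\sum_{2r_j\geq|z|}2^{j+3}c_j^2$.
\end{proof}

\begin{prop}\label{stab}
There is a constant $\eta_0>0$ such that the following holds for every
$\eta_0$-Lipschitz function $u$ of finite support.
\begin{enumerate}
\item[(a)] $H^u\geq\frac\gamma4(1-\pr{\psi_u})$.
\item[(b)] If $P$ is the projection onto the common kernel of the $h^u_y$ with
$y\in B(x,5r)$, then
\[\|P(A-\omega_u(A))P\|\leq\|A\|O(r^{-\infty}),\qquad A\in\cA_{B(x,r)}.\]
\item[(c)] The Hall conductance of $\omega_u$, computed with $H^u$, equals
$\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
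Let $u$ be $\eta$-Lipschitz with $\eta\leq1$. For $0\leq s\leq1$ we have
$\|b^{su}_x\|\leq C$ and $\|\partial_sb^{su}_x\|\leq C\eta$. Let $\gamma(s)$ be
the largest number such that $H^{su}\geq\gamma(s)(1-\pr{\psi_{su}})$. It is
continuous in $s$ by the min-max principle.

Suppose that $\gamma(s)\geq\gamma/8$ on an interval $[0,s_1]$, and let $s$ range
over this interval. Denote by $\cI_s$ the map $\cI$ for $H^{su}$. Differentiate
the equation $H^{su}\psi_{su}=0$. As $\partial_s\psi_{su}$ is orthogonal to
$\psi_{su}$, we find
\[i\partial_s\psi_{su}=M_s\psi_{su},\qquad
M_s:=\sum_x\cI_s(\partial_sh^{su}_x).\]
The sum is finite, and its terms are $O_x(\eta)$ by (Q1). Let $U_s$ solve
$i\partial_sU_s=M_sU_s$ with $U_0=1$, and set $\alpha_s(A)=U_s^*AU_s$. Then
$\psi_{su}=U_s\psi$. By (Q2), the operator
\[V_x:=\alpha_s(b^{su}_x)-h_x^{1/2}
=\int_0^s\alpha_{s'}\big(\partial_{s'}b^{s'u}_x+i[M_{s'},b^{s'u}_x]\big)ds'\]
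is $O_x(\eta)$, and it annihilates $\psi$. Lemma \ref{annih} gives
\[h_x\leq2\alpha_s(h^{su}_x)+2V_x^*V_x
\leq2\alpha_s(h^{su}_x)+\eta^2\sum_y\kappa(x-y)h_y,\]
with a rapidly decreasing $\kappa\geq0$ independent of $x,u,\eta,s$ and $s_1$.

Fix $\eta_0\leq1$ with $\eta_0^2\sum\kappa\leq1/2$, and take $\eta=\eta_0$.
Iterating the last inequality we get
\begin{equation}\label{green}
h_x\leq2\sum_yG(x-y)\,\alpha_s(h^{su}_y),\qquad
G:=\sum_{m\geq0}(\eta_0^2\kappa)^{*m}.
\end{equation}
Here $\sum G\leq2$. The $n$-th moment of the $m$-th convolution power is at most
$C_nm^{n+1}2^{-m}$, so $G$ decreases rapidly. Summing (\ref{green}) over $x$
yields $H\leq4U_s^*H^{su}U_s$ in the sense of forms. Thus
$\gamma(s)\geq\gamma/4$ on $[0,s_1]$. By continuity we may take $s_1=1$, which
proves (a).

For (b), let $\rho$ be a state with $\rho(P)=1$ and put
$\rho'=\rho\circ\alpha_1^{-1}$. By (\ref{green}),
$\rho'(H_{x,4r})=O(r^{-\infty})$. By (Q2), $\alpha_1(A)$ lies within
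$\|A\|O(r^{-\infty})$ of $\cA_{B(x,2r)}$. Hence (\ref{lto2}) gives
\[\rho(A)-\omega_u(A)=\rho'(\alpha_1(A))-\omega(\alpha_1(A))
=\|A\|O(r^{-\infty}).\]
Since $\rho$ was arbitrary, (b) follows.

For (c), use (\ref{sigma}) with the indicator functions of $\{x_1\geq n\}$ and
$\{x_2\geq n\}$, and let $n\to\infty$ with $u$ fixed. In both systems, the pairs
$x,y$ which do not both lie in $B((n,n),d)$ contribute $O(d^{-\infty})$,
uniformly in $n$. For the remaining pairs, the difference between the two
commutators tends to zero by (Q1). The difference between $\omega_u$ and
$\omega$ on these commutators tends to zero by (\ref{lto2}), because
$\omega_u(h_y)=0$ outside a finite set of points $y$.
\end{proof}

\section{The vanishing of the Hall conductance}\label{pro}

Let $L$ be a large integer and $r:=\lfloor L^{1/20}\rfloor$, so that
$O(r^{-\infty})$ is also $O(L^{-\infty})$. With
$\lambda(s):=\max(0,\min(1,s))$, define
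\begin{align*}
f_0(x)&:=\lambda(x_1/L),& f(x)&:=f_0(x)\,\lambda(10-|x|/L),\\
g_0(x)&:=\lambda(x_2/L),& g(x)&:=g_0(x)\,1_{B(0,5L)}(x).
\end{align*}
The function $f$ is $2/L$-Lipschitz, whereas $g$ jumps along the boundary of the
square $B(0,5L)$. We call a point $x$ \emph{regular} if
$\big||x|-5L\big|>300r$. The parameters $a,t$ will range over the rectangle
\begin{equation}\label{rect}
|a|\leq\sqrt L,\qquad |t|\leq\eta_0L/4.
\end{equation}
Write $\rho_{a,t}:=\omega_{ag+tf}$ and
\[\Cov_{a,t}(Y,A):=\rho_{a,t}(YA)-\rho_{a,t}(Y)\rho_{a,t}(A),\qquad
\Var_{a,t}(A):=\Cov_{a,t}(A,A).\]
Proposition \ref{stab} applies to $tf$, but not to $ag+tf$. We shall not need
any information about $\rho_{a,t}$ near the jump of $g$. Near regular points it
is controlled by the next two lemmas.

\begin{lem}\label{decouple}
Suppose that $x$ is regular or that $a=0$. Let $A\in\cA_{B(x,r)}$, and let $Y$
be the sum of a multiple of $q(1_{B(x,6r)})$ and a local observable supported
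outside $B(x,6r)$. Then
\[\Cov_{a,t}(Y,A)=\|Y\|\|A\|O(L^{-\infty}).\]
\end{lem}

\begin{proof}
On $B(x,6r)$ the function $ag+tf$ agrees either with $tf$ or with
$tf+ag_0\lambda(10-|\cdot|/L)$. Call this function $u$; it is $\eta_0$-Lipschitz
for large $L$. The projection $P$ of Proposition \ref{stab}(b) fixes
$\psi_{ag+tf}$ and commutes with $Y$. Therefore
\[\Cov_{a,t}(Y,A)
=\rho_{a,t}\big((Y-\rho_{a,t}(Y))\,P(A-\omega_u(A))P\big),\]
and the estimate follows.
\end{proof}

\begin{lem}\label{expand}
If $x$ is regular and $A\in\cA_{B(x,8r)}$, then
\[\rho_{a,t}(A)=\rho_{0,t}(A)+ac+\|A\|\,O(a^2r^6L^{-2})+\|A\|\,O(L^{-\infty}),\]
where $c$ is independent of $a$ and $|c|\leq Cr^3L^{-1}\|A\|$.
\end{lem}

\begin{proof}
We may assume that $\rho_{0,t}(A)=0$. Set $v=(g-g(x))1_{B(x,300r)}$ and
$T=q(v)$. Since $x$ is regular, $\|T\|\leq Cr^3/L$, so $|a|\|T\|$ is small. With
$\rho':=\omega_{ag+tf-av}$ we have
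\[\rho_{a,t}(A)=\frac{\rho'(e^{aT}Ae^{aT})}{\rho'(e^{2aT})}
=\frac{\rho'(A)+a\rho'(TA+AT)+O(a^2\|T\|^2\|A\|)}{1+O(|a|\|T\|)}.\]
On $B(x,300r)$ the function $ag+tf-av$ differs from $tf$ by a constant. Hence
$\rho'(h^{tf}_y)=0$ for $y\in B(x,299r)$. By Proposition \ref{stab}(b), the
restrictions of $\rho'$ and $\rho_{0,t}$ to $\cA_{B(x,41r)}$ differ by
$O(L^{-\infty})$ in norm.

Split $T=T_1+T_2$, where $T_1$ contains the sites of $B(x,41r)$. Let $P$ be the
projection onto the common kernel of the $h^{tf}_y$ with $y\in B(x,40r)$. Then
$T_2$ commutes with $A$ and $P$, so
$\rho'(T_2A)=\rho'(T_2PAP)=\|A\|O(L^{-\infty})$. The lemma follows with
$c=\rho_{0,t}(T_1A+AT_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sigma\neq0$. Consider the smooth functions
\[Z(a,t):=\big\|e^{aq(g)+tq(f)}\psi\big\|,\qquad
D(a,t):=\log\frac{Z(a,t)\,Z(-a,t)}{Z(0,t)^2}.\]
Since $q(f)$ and $q(g)$ commute,
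\begin{equation}\label{deriv}
\partial_a\log Z=\rho_{a,t}(q(g)),\qquad
\partial_a^2\log Z=2\Var_{a,t}(q(g)),\qquad
\partial_t^2\log Z=2\Var_{a,t}(q(f)).
\end{equation}
We shall estimate the growth of $\partial_aD$ in two ways.

On the one hand, $g=\int_0^11_{\{g>s\}}ds$, and each level set is a rectangle
inside $B(0,5L)$. By Lemma \ref{bounded},
$|\rho_{a,t}(q(g))-\omega(q(g))|\leq CL$. As $D$ is even and convex in $a$, and
vanishes at $a=0$, we obtain
\begin{equation}\label{upper}
0\leq\partial_aD\leq CL,\qquad 0\leq D\leq CaL\qquad(a\geq0).
\end{equation}

On the other hand, we claim that for large $L$, throughout the rectangle
(\ref{rect}),
\begin{equation}\label{lower}
\partial_a^2D\cdot\left(\partial_t^2D+\frac{Cr^9}{L}\right)\geq\sigma^2.
\end{equation}
To prove this, fix $t$. Let $k^t_x(f)$ be the operators of Subsection
\ref{hall} for the Hamiltonian $H^{tf}$, and put $k_x:=\E_{x,r}k^t_x(f)$. Then
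$k_x$ is self-adjoint, commutes with the charge of $B(x,r)$, has norm at most
$C/L$, and vanishes for $|x|>11L$. Let $X$ be the set of regular points of
$B(0,11L)$ and define
\[K:=\sum_{x\in X}k_x,\qquad F:=q(f)-K.\]
These operators do not depend on $a$. The claim will follow from the
uncertainty relation for $F$ and $q(g)$.

\medskip\noindent\emph{The commutator.}
We have $[F,q(g)]=-\sum_{x\in X}[k_x,q(g)]$. In each term we may replace $g$ by
$(g-g(x))1_{B(x,r)}$, so the term has norm at most $Cr^3/L^2$. There are
$O(L^2)$ terms, and Lemma \ref{expand} gives
\[\rho_{a,t}([K,q(g)])=\rho_{0,t}([K,q(g)])+O(r^6L^{-1/2}).\]
A term can be non-zero only if $f$ is non-constant on $B(x,R)$ and $g$ is
non-constant on $B(x,r)$. For regular $x$ this forces $x\in[-r,L+r]^2$. Every
point of this square is regular, and near it $f=f_0$ and $g=g_0$. Hence
\[[K,q(g)]=\sum_{x\in\Z^2}[\E_{x,r}k^t_x(f_0),q(g_0)].\]
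The truncation $\E_{x,r}$ can be removed at the cost of $O(L^{-\infty})$.
Indeed, for $n\geq r$ the commutator of $(\E_{x,n+1}-\E_{x,n})k^t_x(f_0)$ with
$q(g_0)$ is $O(n^{-\infty})$, and it is non-zero for at most $C(L+n)^2$ points
$x$. By (\ref{sigma2}) and Proposition \ref{stab}(c) we conclude that
\[i\rho_{a,t}([F,q(g)])=-\sigma+O(L^{-1/5}).\]
For large $L$ the uncertainty relation therefore yields
\begin{equation}\label{unc}
\Var_{a,t}(F)\,\Var_{a,t}(q(g))\geq\sigma^2/16.
\end{equation}

\medskip\noindent\emph{The variance of $F$ at $a=0$.}
By (\ref{ward}), $\psi_{tf}$ is an eigenvector of $q(f)-\sum_xk^t_x(f)$. Up to
$O(L^{-\infty})$, the variance of $F$ in this state thus equals that of
$\sum_{x\notin X}k_x$. The latter sum has $O(Lr)$ non-zero terms. By Lemma
\ref{decouple}, two terms at distance greater than $7r$ have covariance
$O(L^{-\infty})$. So
\begin{equation}\label{var0}
\Var_{0,t}(F)\leq Cr^3/L.
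\end{equation}

\medskip\noindent\emph{The variance of $F$ for general $a$.}
We start from the identity
\[\Var_{a,t}(F)-\Var_{a,t}(q(f))=\sum_{x\in X}\re\Cov_{a,t}(K-2q(f),k_x).\]
By Lemma \ref{decouple}, with a total error $O(L^{-\infty})$ we may replace
$K-2q(f)$ in the term of index $x$ by
\[N_x:=\sum_{y\in X\cap B(x,7r)}k_y-2q\big((f-f(x))1_{B(x,6r)}\big).\]
This operator belongs to $\cA_{B(x,8r)}$ and has norm at most $Cr^3/L$. Apply
Lemma \ref{expand} to $N_xk_x$, $N_x$ and $k_x$. We find that
$\Cov_{a,t}(N_x,k_x)$ is an affine function of $a$, up to an error
$O(a^2r^9L^{-4})+O(L^{-\infty})$. Since $a^2\leq L$, the sum over $X$ is affine
in $a$ up to $O(r^9/L)$. The affine part cancels when we add the values at $a$
and $-a$ and subtract twice the value at $0$. Using (\ref{deriv}) and
(\ref{var0}) we arrive at
\begin{equation}\label{vara}
\Var_{a,t}(F)+\Var_{-a,t}(F)=\tfrac12\partial_t^2D(a,t)+O(r^9/L).
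\end{equation}

Now $\Var_{a,t}(q(g))+\Var_{-a,t}(q(g))=\frac12\partial_a^2D$. By (\ref{unc})
and the Cauchy--Schwarz inequality, the product of this quantity with the
left-hand side of (\ref{vara}) is at least $\sigma^2/4$. This proves
(\ref{lower}). Both factors in (\ref{lower}) are positive, because
$\partial_a^2D\geq0$.

\medskip\noindent\emph{Comparison of the two estimates.}
Choose a smooth probability density $w$ supported in $|t|\leq\eta_0L/4$, with
$\int|w''|dt\leq C/L^2$. Integrating by parts twice and using (\ref{upper}), we
get for $0\leq a\leq\sqrt L$
\[\int\left(\partial_t^2D+\frac{Cr^9}{L}\right)w\,dt\leq\frac{C(a+r^9)}{L}.\]
By (\ref{lower}) and the Cauchy--Schwarz inequality,
\[\int\partial_a^2D\;w\,dt\geq\frac{\sigma^2L}{C(a+r^9)}.\]
Integrate in $a$ from $0$ to $\sqrt L$. Since $\partial_aD(0,t)=0$ and
$r^9\leq L^{9/20}$,
\[\int\partial_aD(\sqrt L,t)\,w(t)\,dt\geq\frac{\sigma^2L\log L}{20C}.\]
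By (\ref{upper}) the left-hand side is at most $CL$. This is impossible for
large $L$, so $\sigma=0$.
\end{proof}

\section{A conjecture}

In models of pseudopotential type the state of interest is the \emph{densest}
state annihilated by the $h_x$. Holes cost no energy, and a gap appears only
after a chemical potential is added. Such models do not satisfy the hypotheses
of Theorem \ref{main}. We conjecture that their Hall conductance also vanishes
when the range is finite and the charges are bounded; the case of free fermions
is that of a filled flat band, treated in \cite{bdf}. The upper bound in Lemma
\ref{bounded} should survive. However, the weight $e^{aq(g)}$ may now create
holes far from the jump of $g$, and we cannot prove Lemmas \ref{decouple} and
\ref{expand}. We also do not know whether (\ref{lto}) can be dropped from
Theorem \ref{main}. Finally, our argument needs a conserved charge, so it says
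nothing about the thermal Hall conductance.

\end{document}
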